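\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{principle}{Torus Principle}
\newtheorem*{sharp}{Sharpness}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}

\title{On the Torus Principle for Dissipative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

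\begin{document}

\begin{abstract}
We solve the Seifert problem for two classes of dissipative systems: continuous semiflows on finite two-dimensional polyhedra, and $C^1$-vector fields, in any dimension, whose attractor has a strong-stable bundle of codimension two. In both cases, a connected phase space must contain a rest point or a periodic orbit, unless it is homotopy equivalent to the $2$-torus. No global cross-section is assumed, and no distortion estimate is used. The main step is to show that, in the absence of closed orbits, the returns near any minimal set are translations in a suitable transverse coordinate. We also construct a semiflow with no closed orbit on a two-dimensional compact ANR that is homotopy equivalent to the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $v$ be a vector field on a compact connected manifold $M$ that points inward along the boundary. Its orbits converge to the {\it attractor}
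\begin{equation}\label{eq.attr}
A := \bigcap_{t \geq 0} \phi_t(M).
\end{equation}
When does the topology of $M$ force $A$ to contain a {\it closed orbit}, that is, a rest point or a periodic orbit? For surfaces, the answer is classical. By the theorems of Poincar\'e--Bendixson and Kneser \cite{Kn}, the torus is the only surface on which closed orbits can be avoided.

In dimension three, the question was raised by Seifert for the sphere \cite{Se}. Its version for the solid torus, usually attributed to Smale, is known in oscillation theory as the {\it torus principle} (see \cite{LBS}). Both have a negative answer, by the constructions of Schweitzer in class $C^1$ \cite{Sc} and of K.~Kuperberg in class $C^\infty$ \cite{Ku}.

These examples have no contraction along their minimal sets, and one may hope that strong dissipation restores the two-dimensional picture. R.~A.~Smith proved Poincar\'e--Bendixson theorems for equations in $\bbR^n$ that preserve a constant quadratic cone of rank two \cite{Sm}. His theory was developed by Sanchez \cite{Sa}, and by Forni--Sepulchre under the name of $2$-dominance \cite{FS}. It rests on a linear projection of limit sets to a plane. No such projection exists when the cone depends on the point. The natural hypothesis is then that $A$ has a {\it two-dimensional center}: an invariant plane bundle that dominates a uniformly contracted complement. Geodesic flows of hyperbolic surfaces have this property, so the dynamics can be chaotic.

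Collapsing the contracted directions leads to a second class of models, namely semiflows on two-dimensional polyhedra. The templates of Birman--Williams \cite{BW} arise in this way. Orbits of a semiflow may merge, and sheets may fold. What is left of the problem of Seifert and Smale can be put as follows. (We do not know of a source that states it in exactly this form.)

\begin{ques}
Which finite two-dimensional polyhedra, up to homotopy equivalence, carry a semiflow with no closed orbit?
\end{ques}

\begin{ques}
Does the torus principle hold for all $C^1$-vector fields with a two-dimensional center?
\end{ques}

The closest earlier results are the following. Ciesielski proved the Poincar\'e--Bendixson theorem for semiflows in the plane \cite{Ci}. Continuous maps without periodic points were described by Auslander--Katznelson on the circle \cite{AK}, and by Mai--Shao on graphs \cite{MS}. This covers the semiflows that are suspensions of graph maps. For $C^2$-vector fields in dimension three, Question 2 is answered by the work of Arroyo--Rodriguez Hertz \cite{AR}, which extends that of Pujals--Sambarino \cite{PS}. Their method relies on distortion estimates of Denjoy--Schwartz type, and these fail in class $C^1$.

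In this paper, we answer both questions. Informally, our main result reads as follows. See Theorems A and B in Section~\ref{sec.main}.

\begin{principle}
For a semiflow on a two-dimensional polyhedron, or a vector field with a two-dimensional center, either there is a closed orbit, or the phase space has the homotopy type of the $2$-torus.
\end{principle}

The difficulty is the absence of a global cross-section. One can place a transverse interval at a recurrent point, but the return to this interval is only partially defined, since the return time may become infinite. We show that this cannot happen on suitable subintervals (Section~\ref{sec.cont}). On such a subinterval, any folding or stretching would create a periodic orbit, so the returns are translations (Section~\ref{sec.rigid}). As a result, every minimal set has an open basin. By connectedness, one basin fills the space, and the translations determine its homotopy type (Section~\ref{sec.global}). This last step follows the pattern of the theory of foliations by planes \cite{Ro}.

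Our second result shows that the principle is not a consequence of two-dimensionality alone. See Theorem D.

\begin{sharp}
The torus principle fails for semiflows on two-dimensional compact absolute neighborhood retracts.
\end{sharp}

\subsection{Notations and conventions}

A {\it polyhedron} is the underlying space of a finite simplicial complex. We write $I := [0,1]$ and $\bbT^k := \bbR^k/\bbZ^k$. Points of the phase space are denoted $x, y, z$, and points of $I$ are denoted $u, w, p, q$. For disjoint intervals, $E < F$ means that $E$ lies to the left of $F$.

We use two standard facts about a continuous real function $h$ on a compact interval $E$. Every compact subinterval of $h(E)$ is the image of a compact subinterval of $E$. If $h(E) \supset E$, then $h$ has a fixed point.

\section{Preliminaries}\label{sec.prelim}

\subsection{Semiflows}

A {\it semiflow} on a compact metric space $X$ is a continuous action $\{\phi_t\}_{t \geq 0}$ of the additive semigroup $[0,\infty)$. It is {\it aperiodic} if $\phi_t(x) \neq x$ for all $x \in X$ and $t > 0$. A {\it minimal set} is a nonempty compact forward invariant set $\Lambda$ that has no proper subset with these properties. It satisfies $\phi_t(\Lambda) = \Lambda$, and $\omega(x) = \Lambda$ for $x \in \Lambda$. Every $\omega$-limit set contains a minimal set.

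\subsection{Two-dimensional center}

Let $M$ be a compact smooth manifold, possibly with boundary, and let $v$ be a $C^1$-vector field that points strictly inward along $\partial M$. We say that $v$ has a {\it two-dimensional center} if there is a continuous invariant splitting $T_AM = E^s \oplus E^c$ over the attractor \eqref{eq.attr}, with $\dim E^c = 2$, such that for some $C, \kappa > 0$,
\begin{equation}\label{eq.ph}
\|D\phi_t|_{E^s_x}\| \leq Ce^{-\kappa t}\min\left\{1,\ \|(D\phi_t|_{E^c_x})^{-1}\|^{-1}\right\}
\quad\text{for } x \in A,\ t \geq 0.
\end{equation}

\subsection{Definition of gates}

Let $D$ be a closed Euclidean ball centered at $0$, possibly of dimension zero. Consider a topological embedding $e : I \times D \to X$, and a compact set $D_0 \subset D$ that contains $0$. Denote
$$
\Sigma := e(I \times D_0), \qquad W(u) := e(\{u\} \times D), \qquad \gamma(u) := e(u,0).
$$
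The sets $W(u)$ are called {\it plaques}. Let $\xi$ be the function equal to $u$ on $W(u)$. For $E \subset I$, write $\Sigma_E := \Sigma \cap \xi^{-1}(E)$.

\begin{defn}
The set $\Sigma$ is a {\it gate} if there exists $T > 0$ with the following properties.
\begin{enumerate}[(G1)]
\item For $0 < t \leq T$, the set $\phi_t(e(I \times D))$ is disjoint from $\Sigma$.
\item If $t > T$ and $\phi_t(x) \in \Sigma_{(0,1)}$, then there is a continuous function $\tau$ on a neighborhood of $x$ such that $\tau(x) = t$ and $\phi_{\tau(y)}(y) \in \Sigma$.
\item If $t > 0$ and $\phi_t(W(u))$ meets $\Sigma$, then $\phi_t(W(u)) \subset \Sigma_{\{w\}}$ for some $w \in I$.
\item For each $u \in I$, we have $\diam \phi_t(W(u)) \to 0$ as $t \to \infty$.
\end{enumerate}
The {\it size} of the gate is the supremum of $\diam \Sigma$ and of the numbers $\diam \phi_t(W(u))$ for $t \geq 0$ and $u \in I$. We say that $\Sigma$ is a gate {\it for} a minimal set $\Lambda$ if $\Lambda$ meets $\Sigma_{(0,1)}$. The semiflow is {\it transversally one-dimensional} if every minimal set has gates of arbitrarily small size.
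\end{defn}

For polyhedra, $D$ will be a point, so that a gate is simply a transverse arc.

A {\it crossing} of a point $x \in X$ is a time $t > T$ such that $\phi_t(x) \in \Sigma_{(0,1)}$. Its {\it value} is $\xi(\phi_t(x))$. By (G1), two crossings of $x$ differ by more than $T$. By (G3), all points of a plaque have the same crossings, with the same values.

\subsection{Branches}

Let $\alpha : E \to X$ be a path defined on an interval. A {\it branch along $\alpha$} is a continuous function $\tau$ on $E$ such that $\tau(u)$ is a crossing of $\alpha(u)$. The value $h(u)$ of this crossing defines the {\it holonomy} $h : E \to (0,1)$. If $\alpha = \gamma|_E$, then we refer to $h$, together with $\tau$, as a {\it return over $E$}. By (G3), returns can be composed: if $h'$ is a return over $h(E)$ with time $\tau'$, then $h' \circ h$ is a return over $E$ with time $\tau + \tau' \circ h$.

\begin{lem}\label{branch}
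The following statements hold.
\begin{enumerate}[i)]
\item Two branches along the same path either coincide, or differ by more than $T$ everywhere.
\item Let $\alpha$ be a path on a compact interval $E$ with an endpoint $w$. Let $\tau$ be a branch on $E \setminus \{w\}$ that does not extend to $E$. Assume that $\alpha = \gamma|_E$ or $\inf \tau > T$. Then as $u \to w$, either $\tau(u) \to \infty$, or $h(u)$ accumulates at $0$ or $1$.
\item If the semiflow is aperiodic, then no return has a fixed point. In particular, distinct crossings of a point have distinct values.
\end{enumerate}
\end{lem}

\begin{proof}
Claim i) follows from (G1) and continuity.

If ii) fails, then there are $u_n \to w$ with $\tau(u_n) \to t < \infty$ and $\phi_t(\alpha(w)) \in \Sigma_{(0,1)}$. Either assumption gives $t > T$. By (G2), this crossing extends to a branch near $w$. By i), that branch agrees with $\tau$, which is a contradiction.

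If $h(u) = u$, then $\phi_{\tau(u)}$ maps the ball $W(u)$ into itself. Claim iii) now follows from Brouwer's theorem.
\end{proof}

\subsection{Transverse measure}\label{subsec.measure}

Suppose that the semiflow is aperiodic, and let $\Sigma$ be a gate for a minimal set $\Lambda$. Denote
$$
P := \xi(\Lambda \cap \Sigma_{(0,1)}).
$$
This set is closed in $(0,1)$, and returns map points of $P$ into $P$. Let $P^*$ be the set of points of $P$ that are accumulated by $P$ from both sides. Note that $P \setminus P^*$ is countable.

\begin{lem}\label{dense}
If $\omega(x) \supset \Lambda$, then $x$ has arbitrarily late crossings with values arbitrarily close to any given point of $P$. This applies in particular to $x = \gamma(p)$ with $p \in P$. Moreover, $P$ has no isolated points.
\end{lem}

\begin{proof}
For $z \in \Lambda \cap \Sigma_{(0,1)}$, choose $y \in \Lambda$ with $\phi_{T+1/2}(y) = z$. The orbit of $x$ accumulates at $y$, so the first claim follows from (G2). The second follows from (G4), and the third from Lemma~\ref{branch} iii).
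\end{proof}

Choose an invariant probability measure $\nu$ on $\Lambda$. By minimality, its support is $\Lambda$. For a Borel set $B \subset (0,1)$, define
$$
\mu(B) := \frac{1}{L}\int \#\{t \in (T, T+L] \; | \; \phi_t(x) \in \Sigma_B\}\, d\nu(x).
$$
By invariance, the right-hand side does not depend on the integer $L \geq 1$. The measure $\mu$ is finite by (G1), and it has no atoms by Lemma~\ref{branch} iii). Applying (G2) at the point $y$ in the previous proof, we see that its support in $(0,1)$ is $P$. The {\it transverse coordinate}
$$
s(u) := \mu((0,u))
$$
is therefore continuous and non-decreasing, and it is constant exactly on the closures of the gaps of $P$. In particular, $s^{-1}(s(p)) = \{p\}$ for $p \in P^*$.

\begin{lem}\label{mass}
Let $h$ be a return over a compact interval $F$, with time $\tau$. Suppose that either $\max \tau - \min \tau < T$, or $h$ is injective on $F \cap P^*$. Then $\mu(h(F)) \geq \mu(F)$.
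\end{lem}

\begin{proof}
Let $x \in \Lambda$. To each crossing $t$ of $x$ with value $u \in F \cap P^*$, assign the crossing $t + \tau(u)$, which has value $h(u)$. Under either hypothesis, this assignment is injective. Integrating, we obtain $L\mu(F) \leq (L + \lceil \max \tau \rceil)\mu(h(F))$. Let $L \to \infty$.
\end{proof}

\section{Statements of the Main Theorems}\label{sec.main}

\subsection{Torus principle}

The following two theorems answer Questions 1 and 2.

\begin{thma}
Let $X$ be a connected polyhedron of dimension at most two. If $X$ carries an aperiodic semiflow, then $X$ is homotopy equivalent to $\bbT^2$, and the semiflow has exactly one minimal set.
\end{thma}

\begin{thmb}
Let $M$ be a compact connected manifold of any dimension, possibly with boundary. Let $v$ be a $C^1$-vector field on $M$ that points strictly inward along $\partial M$, and has a two-dimensional center. If $v$ has no zeros and no periodic orbits, then $M$ is homotopy equivalent to $\bbT^2$, and $v$ has exactly one minimal set.
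\end{thmb}

In particular, such a vector field on the product of a circle and a ball always has a closed orbit. Both theorems are deduced from one abstract statement.

\begin{thmc}
Let $X$ be a connected polyhedron that carries an aperiodic, transversally one-dimensional semiflow. Then the semiflow has exactly one minimal set, and $X$ is homotopy equivalent to $\bbT^k$ for some $k \geq 2$.
\end{thmc}

The required gates are constructed in Section~\ref{sec.gates}, and the three proofs are completed in Section~\ref{sec.global}.

\subsection{Sharpness}

\begin{ex}
Irrational linear flows show that the torus is a true exception. Taking the product with a strong contraction of a ball, we obtain examples for Theorem B in every dimension. Denjoy flows show that the minimal set need not be a torus.

On the other hand, take an inward pointing flow on the solid torus with a single closed orbit, and break this orbit with Kuperberg's plug \cite{Ku}. The result shows that Theorem A fails in dimension three, and that Theorem B fails if $\dim E^c = 3$.
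\end{ex}

\begin{thmd}
There exists an aperiodic semiflow on a two-dimensional compact absolute neighborhood retract that is homotopy equivalent to the circle.
\end{thmd}

This is proved in Section~\ref{sec.anr}.

\begin{rem}
The uniformity in \eqref{eq.ph} is used in an essential way. We do not know whether the torus principle holds for all smooth three-dimensional vector fields with negative divergence.
\end{rem}

\section{Construction of Gates}\label{sec.gates}

\subsection{For polyhedra}

Transverse arcs for planar semiflows are due to Ciesielski \cite{Ci}. We give a short construction, based on Whitney's method \cite{Wh}.

\begin{prop}\label{gate poly}
An aperiodic semiflow on a polyhedron of dimension at most two is transversally one-dimensional.
\end{prop}

\begin{proof}
Let $\Lambda$ be a minimal set. By aperiodicity, every orbit is an injective curve. An injective ray in a finite graph eventually stays in one edge, and converges. Its limit would be a rest point. Hence, $\Lambda$ contains a point $z$ of an open $2$-cell.

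Choose a continuous function $\beta$ that equals $0$ near $z$ and $1$ near $\phi_1(z)$. Define
$$
H(x) := \int_0^1 \beta(\phi_r(x))\,dr.
$$
Then $H$ increases at unit speed along orbits in some open disk $\Omega \ni z$. Denote $Y_c := \Omega \cap H^{-1}(c)$. By Moore's theorem \cite{Mo}, any family of disjoint triods in the plane is countable. Thus, after moving $z$ slightly forward along its orbit, we may assume that $Y_c$ contains no triod, where $c := H(z)$.

Let $\Delta \subset \Omega$ be a closed disk around $z$. For all small $t > 0$, the map $\phi_t|_\Delta$ is close to the identity. By a degree argument, $\phi_t(\Delta)$ contains a neighborhood of $z$. In particular, $H - c$ takes both signs arbitrarily close to $z$.

Fix such a $t$ for which the orbits of $\Delta$ stay in $\Omega$ up to time $2t$, and $Z := \Delta \cap \phi_t^{-1}(z)$ lies in $\inter \Delta$. Cover $Z$ by the interiors of finitely many closed disks in $\Delta$, each meeting $Z$, on which $c - 2t < H < c$. Let $K$ be the image of their union under
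$$
x \mapsto \phi_{c - H(x)}(x).
$$
Then $K \subset Y_c$ is a locally connected continuum, since it is a finite union of such continua that all contain $z$. Every point of $Y_c$ close to $z$ has a $\phi_t$-preimage close to $Z$. Hence, $K$ is a neighborhood of $z$ in $Y_c$.

A locally connected continuum without triods is a point, an arc or a circle. Since $Y_c$ separates every small connected neighborhood of $z$, the set $K$ is neither a point nor an arc that ends at $z$. Thus, $z$ has a neighborhood in $Y_c$ that is an open arc. Let $\Sigma$ be a short compact subarc with $z$ in its interior, and let $D$ be a point. Property (G1) holds for small $T$. Property (G2) holds with $\tau(y) := t + c - H(\phi_t(y))$, where $t$ is the given crossing. The other two properties are trivial.
\end{proof}

\subsection{For vector fields}

Let $v$ be a vector field with a two-dimensional center and no closed orbit. Consider the strong-stable foliation given in Theorem~\ref{foliation}.

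\begin{lem}\label{light}
The intersection of $A$ with any local strong-stable leaf is totally disconnected.
\end{lem}

\begin{proof}
Fix a small $r > 0$. By a {\it piece}, we mean a continuum in $A$ that lies in a closed leafwise ball of radius $r$, and joins its center to its boundary. Suppose that the lemma fails. Backward iteration preserves $A$ and expands leaves, so there exists a piece.

For a uniform time $t_0$, the image of any piece under $\phi_{-t_0}$ is a continuum in a leaf that is not contained in a leafwise ball of radius $10r$. It therefore contains two pieces whose centers are at leafwise distance $5r$. If $r$ is small, then these pieces are at distance at least $r$ in $M$. Iterating, we obtain $2^n$ orbit segments of length $n+1$ for $\phi_{-t_0}|_A$ that are $r$-separated. Thus, the flow on $A$ has positive topological entropy. This contradicts Proposition~\ref{closing}.
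\end{proof}

\begin{prop}\label{gate flow}
The semiflow of $v$ is transversally one-dimensional, and $H^3(M;\bbZ) = 0$.
\end{prop}

\begin{proof}
Let $z$ be a point of a minimal set. Then $z \in A$, and $v(z) \in E^c_z$ (see Appendix~\ref{sec.tools}). Take a short $C^1$-arc $\gamma$ with $\gamma(1/2) = z$ such that $\gamma'(1/2)$ and $v(z)$ span $E^c_z$. Let $e(u, \cdot)$ be a continuous family of parameterizations of small strong-stable disks centered at $\gamma(u)$. The surface $\{\phi_t(\gamma(u))\}$ is transverse to the local leaves, and meets each of them at most once. Hence,
\begin{equation}\label{eq.chart}
(u, t, a) \mapsto \phi_t(e(u,a)), \qquad |t| \leq t_1,
\end{equation}
is injective for small $t_1$. By invariance of domain, it is a chart around $z$.

By Lemma~\ref{light}, there is a compact neighborhood $D_0 \subset \inter D$ of $0$ such that $e(\{1/2\} \times \partial D_0)$ is disjoint from $A$. Choose $T$ so large that this set is disjoint from $\phi_T(M)$. Increase $T$ so that for $t \geq T$, any image $\phi_t(W(u))$ that meets $\Sigma$ is contained in a single plaque. This is possible since leaves are uniformly contracted.

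For $t > 0$, the plaque $W(1/2)$ is disjoint from its image under $\phi_t$. Otherwise, the orbits of $z$ and $\phi_t(z)$ would be asymptotic, and $\phi_t$ would fix every point of $\omega(z)$. Therefore, after shortening $\gamma$, we have (G1), and
\begin{equation}\label{eq.lid}
e(I \times \partial D_0) \cap \phi_T(M) = \varnothing.
\end{equation}
Here, the times $t \leq t_1$ are handled by \eqref{eq.chart}, and the times $t_1 \leq t \leq T$ by compactness. By \eqref{eq.lid}, every crossing takes place in $e((0,1) \times \inter D_0)$, so (G2) follows from \eqref{eq.chart}. Since plaques are connected, \eqref{eq.lid} also gives (G3). Property (G4) is clear, and the size of the gate is small if $\gamma$ and the plaques are small.

In any chart \eqref{eq.chart} around a point of $A$, the projection of $A$ to the $(u,t)$-plane has totally disconnected fibers. By the Hurewicz theorem on dimension-lowering maps, $\dim A \leq 2$. The inclusions between the sets $\phi_t(M)$ are homotopy equivalences. Hence, by continuity of \v{C}ech cohomology, $H^3(M;\bbZ) = \check H^3(A;\bbZ) = 0$.
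\end{proof}

\section{Continuation of Returns}\label{sec.cont}

Consider a semiflow as in Theorem C. Fix a minimal set $\Lambda$ and a gate $\Sigma$ for it, and let $P$, $\mu$ and $s$ be as in Subsection~\ref{subsec.measure}. Choose disjoint intervals
$$
V_1 < V_2 < O < V_3 < V_4
$$
in $(0,1)$, each of positive $\mu$-measure, where $O$ is open and the $V_i$ are compact. Let $N$ be the convex hull of $V_2 \cup V_3$.

A compact interval $E \subset I$ is said to be {\it quiet} if no return over a subinterval of $E$ has an image that contains one of the $V_i$. Compact subintervals of a quiet interval are quiet. Since returns can be composed, so are its images under returns.

\begin{lem}\label{quiet}
There exists a quiet interval $E_0 \subset O$ with $\mu(E_0) > 0$.
\end{lem}

\begin{proof}
Draw an arrow from $V_i$ to $V_j$ if some return over a subinterval of $V_i$ covers $V_j$. A cycle of arrows would produce a return with a fixed point. Hence, some $V_j$ has no outgoing arrow, and is therefore quiet.

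Let $p \in P \cap \inter V_j$. By Lemma~\ref{dense}, there is a return $h$ over a small compact neighborhood $F \subset V_j$ of $p$ such that $h(F) \subset O$. We may assume that its time varies by less than $T$. By Lemma~\ref{mass}, the interval $E_0 := h(F)$ has positive measure.
\end{proof}

The next result is the key step. It shows that return times cannot blow up over a quiet interval.

\begin{prop}[Continuation]\label{extend}
Let $E$ be a quiet interval, and let $u_0 \in E$. Then every crossing of $\gamma(u_0)$ with value in $O$ extends to a return over $E$.
\end{prop}

\begin{proof}
Extend the crossing to a branch $\tau$ on a maximal subinterval of $E$. This subinterval is relatively open by (G2). The holonomy covers neither $V_2$ nor $V_3$, so it takes values in $N$. Suppose that $\tau$ is not defined on all of $E$. For concreteness, assume that it is defined on $[u_0, w)$, but not at $w \in E$. By Lemma~\ref{branch} ii),
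\begin{equation}\label{eq.blow}
\tau(u) \to \infty \quad\text{as } u \to w.
\end{equation}

Let $\Lambda'$ be a minimal set contained in $\omega(\gamma(w))$. We choose a gate $\Sigma'$ for $\Lambda'$, with constant $T'$ and associated set $P'$, and a point $p' \in P'$, as follows.
\begin{itemize}
\item {\it Case 1: $\Lambda'$ meets $\Sigma_N$.} Let $\Sigma' := \Sigma$, and let $p' \in P' \cap N$.
\item {\it Case 2: $\Lambda'$ is disjoint from $\Sigma_N$.} Let $\Sigma'$ have size less than $\dist(\Lambda', \Sigma_N)$, so that $\Sigma' \cap \Sigma_N = \varnothing$. Let $p'$ be accumulated by $P'$ from both sides.
\end{itemize}
By Lemma~\ref{dense}, the point $\gamma(w)$ has crossings $t_1 < t_2 < \ldots$ of $\Sigma'$ whose values converge to $p'$. Choose $u_1 \in (u_0, w)$ so that $t_1$ extends to a branch $\tau_1$ for $\Sigma'$ along $\gamma|_{[u_1, w]}$. For $n \geq 2$, extend $t_n$ to a branch $\tau_n$ for $\Sigma'$ on a maximal subinterval of $[u_1, w]$, and let $h_n$ be its holonomy.

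The graphs of $\tau_n$ and $\tau$ are disjoint. In Case 1, this follows from Lemma~\ref{branch} i) and \eqref{eq.blow}. In Case 2, it follows from $\Sigma' \cap \Sigma_N = \varnothing$. Since $\tau_n < \tau$ near $w$, we obtain
\begin{equation}\label{eq.trapped}
\tau_1(u) + T' < \tau_n(u) < \tau(u)
\end{equation}
for all $u < w$ in the domain of $\tau_n$. The point $\gamma(u_1)$ has only finitely many crossings before time $\tau(u_1)$. Hence, $\tau_n$ is not defined at $u_1$ when $n$ is large. By \eqref{eq.trapped}, it stays bounded near the left endpoint of its domain. Lemma~\ref{branch} ii) then implies that $h_n$ accumulates at $0$ or $1$. Thus, for large $n$, the image of $h_n$ stretches from a point close to $p'$ to an end of $(0,1)$.

In Case 1, the map $h_n$ is a return over a subinterval of $E$, and it covers $V_1$ or $V_4$. This is impossible, since $E$ is quiet.

In Case 2, there exists $u < w$ such that $h_n(u) \in P'$. At time $\tau_n(u)$, the orbit of $\gamma(u)$ lies in a plaque that meets $\Lambda'$. From then on, its distance to $\Lambda'$ is at most the size of $\Sigma'$. But by \eqref{eq.trapped}, it lies in $\Sigma_N$ at the later time $\tau(u)$. This contradicts the choice of $\Sigma'$.
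\end{proof}

\section{Rigidity of Returns}\label{sec.rigid}

We keep the setting of Section~\ref{sec.cont}. We show that returns over quiet intervals can neither fold nor stretch.

\begin{lem}[No folding]\label{fold}
Let $h$ be a return over a quiet interval $E \subset O$. Then $h$ is injective on $E \cap P^*$. Moreover, for $p \in P^* \cap \inter E$, the two components of $E \setminus \{p\}$ are mapped strictly to opposite sides of $h(p)$.
\end{lem}

\begin{proof}
We claim that for $u < w$ in $E$,
\begin{equation}\label{eq.inj}
h(u) = h(w) \in P \quad\Longrightarrow\quad (u,w) \cap P = \varnothing.
\end{equation}
Otherwise, by Lemma~\ref{dense}, the point $\gamma(h(u))$ has a crossing with value in $(u,w) \subset O$. By Proposition~\ref{extend}, this crossing extends to a return $h'$ over the quiet interval $h(E)$. The return $h' \circ h$ maps both $u$ and $w$ into $(u,w)$, so it has a fixed point. This proves \eqref{eq.inj}.

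Let $p \in P^* \cap E$. By \eqref{eq.inj}, we have $h(u) \neq h(p)$ for all $u \neq p$, which gives the first claim. Suppose that $p \in \inter E$, and that both components of $E \setminus \{p\}$ are mapped to the same side of $h(p)$. Take $q \in P$ slightly to the left of $p$. By the intermediate value theorem, $h(q) = h(w)$ for some $w > p$. This contradicts \eqref{eq.inj}.
\end{proof}

\begin{lem}[No stretching]\label{stretch}
Let $h$ be a return over a quiet interval $E \subset O$ such that $h(E) \subset O$. Then $s \circ h = \pm s + c$ on $E$ for some constant $c$.
\end{lem}

\begin{proof}
Let $F \subset E$ be a compact interval, and denote $F' := h(F)$ and $l := \mu(F)$. We claim that $\mu(F') = l$. By Lemmas~\ref{fold} and \ref{mass}, we have $\mu(F') \geq l$. Suppose that $\mu(F') = l + 6\delta$ with $\delta > 0$.

Choose $p \in P^* \cap \inter F'$ that divides $F'$ into two intervals, each of measure greater than $l/2 + 2\delta$. The set $s(P \cap O)$ is dense in $s(O)$. Hence, by Lemma~\ref{dense}, the point $\gamma(p)$ has a crossing with a value $q \in O$ such that $s(q)$ is within $\delta$ of the midpoint of $s(F)$. Extend it to a return $h'$ over the quiet interval $F' \subset O$. By Lemmas~\ref{fold} and \ref{mass}, the two parts of $F'$ are mapped to opposite sides of $q$, and their measures do not decrease. Thus, $s(h'(F'))$ contains $s(F)$ in its interior. It follows that $h' \circ h(F) \supset F$, so $h' \circ h$ has a fixed point. This contradiction proves the claim.

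Consequently, for $u < w$ in $E$,
$$
|s(h(w)) - s(h(u))| \leq \mu(h([u,w])) = s(w) - s(u).
$$
If $u, w \in P^* \cap \inter E$, then by Lemma~\ref{fold}, the endpoints of $h([u,w])$ are $h(u)$ and $h(w)$, so equality holds. Therefore, $s \circ h$ is a $1$-Lipschitz function of $s$ that is an isometry on a dense subset of $s(E)$, unless $s(E)$ is a point. The result follows.
\end{proof}

\begin{prop}\label{trap}
There exists an interval $E = [a,b]$, with $a < b$ in $P^*$, such that the following statements hold for all $u \in E$.
\begin{enumerate}[i)]
\item Every crossing of $\gamma(u)$ with value in $E$ extends to a return $h$ over $E$, and $s \circ h = s + c$ with $c \neq 0$.
\item The $s$-coordinates of the values of these crossings are dense in $s(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $E$ inside the interval $E_0$ given in Lemma~\ref{quiet}, so that the closed $\mu(E)$-neighborhood of $s(E)$ lies in the interior of $s(O)$.

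A crossing as in i) extends to a return $h$ over $E$ by Proposition~\ref{extend}. Move away from $u$ in $E$. As long as $h$ stays in $O$, Lemma~\ref{stretch} shows that $s \circ h$ stays within $\mu(E)$ of $s(E)$. Hence, $h$ stays in a compact subset of $O$. We conclude that $h(E) \subset O$, and that $s \circ h = \pm s + c$ on $E$.

If the sign is negative, then $s(h(a)) \geq s(h(u)) \geq s(a)$. Since $a \in P^*$, this gives $h(a) \geq a$. Similarly, $h(b) \leq b$, so $h$ has a fixed point. Thus, the sign is positive. If $c = 0$, then $h(a) = a$, which is again impossible. This proves i).

By Lemma~\ref{dense}, the crossings of $\gamma(a)$ realize a dense set of constants $c$ in $[0, \mu(E)]$. Those of $\gamma(b)$ realize a dense set in $[-\mu(E), 0]$. Evaluating the corresponding returns at $u$, we obtain ii).
\end{proof}

\section{Global Structure}\label{sec.global}

For each minimal set $\Lambda$, fix a gate and an interval $E$ as in Proposition~\ref{trap}. From now on, we only consider crossings with values in $\inter E$. Let $B(\Lambda)$ be the set of points that have such a crossing. It is open by (G2).

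\begin{prop}\label{basin}
There is exactly one minimal set $\Lambda$, and $B(\Lambda) = X$.
\end{prop}

\begin{proof}
Let $x \in B(\Lambda)$. By Proposition~\ref{trap} ii), the values of the crossings of $x$ accumulate at every point of $P^* \cap E$. Thus, $\omega(x)$ meets a plaque that meets $\Lambda$. By (G4), we have $\omega(x) \supset \Lambda$.

By Proposition~\ref{trap} ii) and the compactness of $E$, every point of $\Sigma_E$ has a crossing within a uniformly bounded time. Hence, the orbit of any $y \in \omega(x)$ meets $\Sigma_E$. It follows that $y \in B(\Lambda)$, and so $\omega(y) \supset \Lambda$. This shows that $\Lambda$ is the only minimal set in $\omega(x)$.

Conversely, if $\omega(x) \supset \Lambda$, then $x \in B(\Lambda)$ by Lemma~\ref{dense}. Therefore, the open sets $B(\Lambda)$ form a partition of the connected space $X$.
\end{proof}

\subsection{The developing map}

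By (G2), each crossing of a point $x \in X$ defines a germ of a function
$$
y \mapsto s \circ \xi(\phi_{\tau(y)}(y))
$$
at $x$. By Proposition~\ref{trap} i), the germs defined by two crossings differ by a constant. Let $\tilde X$ be the universal cover of $X$, with deck group $G$, and lift the semiflow to $\tilde X$. After adjusting the constants, the germs fit together to give a continuous function $S : \tilde X \to \bbR$. It is constant along orbits, and there is a homomorphism $\rho : G \to \bbR$ such that
$$
S \circ g = S + \rho(g) \quad\text{for } g \in G.
$$

Fix a lift $\tilde e$ of $e$, and let $\tilde\Sigma$ be the corresponding lift of $\Sigma_{\inter E}$. By Proposition~\ref{trap}, the function $S - s \circ \xi$ is locally constant on $\tilde e(E \times D)$. Adding a constant to $S$, we may assume that
\begin{equation}\label{eq.S}
S = s \circ \xi + \rho(g) \quad\text{on } g\tilde e(E \times D).
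\end{equation}
Since $c \neq 0$ in Proposition~\ref{trap} i), distinct crossings of a point have distinct $s$-coordinates. In particular, an orbit in $\tilde X$ crosses each lift $g\tilde\Sigma$ at most once.

Let $J \subset \bbR$ be an open interval of length at most $\mu(E)/2$. We say that $g\tilde\Sigma$ is {\it $J$-central} if $\overline J - \rho(g) \subset s(\inter E)$.

\begin{lem}\label{slab}
Let $U$ be a path component of $S^{-1}(J)$. Then any two points of $U$ cross a common $J$-central lift. Moreover, $U$ is open and weakly contractible, and $U \cap S^{-1}(J')$ is nonempty and path connected for every nonempty open interval $J' \subset J$.
\end{lem}

\begin{proof}
By Proposition~\ref{trap} ii) and \eqref{eq.S}, every point of $S^{-1}(J)$ crosses infinitely many $J$-central lifts. Suppose that two such points cross the same $J$-central lift. Then they cross the same $J$-central lifts afterwards. Indeed, a later crossing of one of them extends to a return over $E$ by Proposition~\ref{trap} i). By continuity, this return lands in a single lift of $\Sigma$. If that lift is $J$-central, then by \eqref{eq.S}, the value for the other point also lies in $\inter E$.

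Hence, crossing a common $J$-central lift is an equivalence relation on $S^{-1}(J)$. Its classes are forward invariant, and they are open by (G2). Let $U'$ be a class, and let $K \subset U'$ be a nonempty compact set. Cover $K$ by finitely many open sets, on each of which all points cross one $J$-central lift. Then a sufficiently late $J$-central lift $g\tilde\Sigma$ is crossed by all points of $K$. The time of this crossing is unique, so it is continuous by (G2). Sliding along orbits, we deform $K$ within $U'$ into
$$
Q := g\tilde e\left(s^{-1}(J - \rho(g)) \times D\right).
$$
The set $Q$ is contractible, and by the previous paragraph, it is contained in $U'$. Thus, $U'$ is weakly contractible. In particular, the classes are the path components of $S^{-1}(J)$.

Lastly, $S(Q) = J$, and a $J$-central lift is also $J'$-central. Hence, $U' \cap S^{-1}(J')$ is a single nonempty class for $J'$.
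\end{proof}

\begin{proof}[Proof of Theorem C]
The uniqueness of the minimal set is given by Proposition~\ref{basin}. Let $\delta := \mu(E)/3$, and cover $\bbR$ by the intervals
$$
J_n := (n\delta, (n + 3/2)\delta) \quad\text{for } n \in \bbZ.
$$
Only consecutive intervals overlap. By Lemma~\ref{slab}, each component of $S^{-1}(J_n)$ meets exactly one component of $S^{-1}(J_{n+1})$ and exactly one component of $S^{-1}(J_{n-1})$, and these intersections are weakly contractible. Thus, $\tilde X$ is a disjoint union of bi-infinite chains of open sets. Since $\tilde X$ is connected, there is only one chain, and each set $S^{-1}(J_n)$ is path connected. By the theorems of van Kampen, Mayer--Vietoris and Hurewicz, any finite union of consecutive members of the chain is weakly contractible. Hence, $\tilde X$ is contractible.

Suppose that $\rho(g) = 0$, and let $x \in \tilde X$. Then $S(gx) = S(x)$, so $x$ and $gx$ cross a common lift $g'\tilde\Sigma$ by Lemma~\ref{slab}. Thus, $x$ crosses both $g'\tilde\Sigma$ and $g^{-1}g'\tilde\Sigma$. By \eqref{eq.S}, these two crossings have the same $s$-coordinate, so they coincide. It follows that $g$ is the identity.

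Therefore, $G$ is isomorphic to a finitely generated subgroup of $\bbR$. This subgroup is not discrete, by Proposition~\ref{trap} ii) and \eqref{eq.S}. We conclude that $G \cong \bbZ^k$ with $k \geq 2$. Since $X$ is aspherical, it is homotopy equivalent to $\bbT^k$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
A compact smooth manifold is a polyhedron. By Propositions~\ref{gate poly} and \ref{gate flow}, Theorem C applies in both cases. In both cases, the third cohomology of the phase space vanishes. Hence, $k = 2$.
\end{proof}

\section{An Aperiodic Semiflow on an ANR}\label{sec.anr}

The following example is modeled on the blue sky configuration of Turaev--Shilnikov \cite{TS}, with the saddle-node cycle replaced by a solenoid.

\begin{proof}[Proof of Theorem D]
Let $\mathcal S := \varprojlim \bbR/2^k\bbZ$ be the dyadic solenoid, with its aperiodic flow $\sigma \mapsto \sigma + t$. Define a quotient $Y$ of $\mathcal S \times [-2, \infty]$ as follows.
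\begin{itemize}
\item For $-2 \leq r \leq -1$, collapse $\mathcal S \times \{r\}$ to a point.
\item For $-1 < r < \infty$, project $\mathcal S \times \{r\}$ to $\bbR/2^{k(r)}\bbZ$, where $k(r) := \max\{0, \lceil r \rceil - 1\}$.
\item For $r = \infty$, make no identifications.
\end{itemize}
The function $k$ is lower semicontinuous and tends to infinity. Hence, this equivalence relation is closed, and $Y$ is a compact metrizable space. Let $X$ be obtained from $Y$ by identifying the point at level $r = -2$ with $(0, \infty)$.

The part $r \leq 0$ of $Y$ is a disk with an arc attached at its center. The part $r \geq 0$ is a bundle over $\bbR/\bbZ$. Its fiber is the rooted binary tree compactified by its ends, which is a dendrite. Thus, $X$ and $Y$ are two-dimensional and locally contractible, so they are absolute neighborhood retracts. The maps $(\sigma, r) \mapsto (\sigma, \min\{r, R\})$, with $R$ decreasing from $\infty$ to $-2$, contract $Y$ to a point. Hence, $X$ is homotopy equivalent to the circle.

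Define
$$
\phi_t(\sigma, r) :=
\begin{cases}
(\sigma + t,\ r - t) & \text{if } t \leq r + 2,\\
(t - r - 2,\ \infty) & \text{if } t \geq r + 2,
\end{cases}
$$
where $\infty - t := \infty$. This map is continuous with values in $X$. It respects the identifications, since $k$ is non-decreasing. Therefore, it defines a semiflow on $X$. Every orbit enters the solenoid $\{r = \infty\}$ in finite time, and then follows its flow. Hence, there is no closed orbit.
\end{proof}

\appendix

\section{Tools from Partial Hyperbolicity}\label{sec.tools}

Let $v$ be a $C^1$-vector field with a two-dimensional center and no zeros. The $E^s$-component of $v$ on $A$ is invariant and bounded. Since $E^s$ is expanded in the past, this component vanishes, and so $v \in E^c$.

\begin{thm}[Strong-stable foliation; {\cite[Section 4]{AM}}, see also \cite{HPS}]\label{foliation}
A neighborhood of $A$ has a forward invariant topological foliation of codimension two. Its local leaves form a continuous family of $C^1$-disks, are tangent to $E^s$ at points of $A$, and are contracted by the flow at a uniform exponential rate.
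\end{thm}

The derivative $D\phi_t$ induces the linear Poincar\'e flow $\psi_t$ on $T_AM/\bbR v$. By \eqref{eq.ph}, this bundle has a dominated splitting $N^s \oplus N^c$, where $N^s \cong E^s$ is uniformly contracted, and $N^c := E^c/\bbR v$ is a line bundle. We need the following special case of Liao's shadowing lemma.

\begin{thm}[\cite{Li}, see also \cite{GY}]\label{liao}
For every sufficiently large $t_0$ and every $\eta > 0$, there exist $\delta > 0$ and $n_0 \geq 1$ with the following property. Suppose that $x \in A$ and $n \geq n_0$ satisfy $\dist(x, \phi_{-nt_0}(x)) < \delta$, and
$$
\|\psi_{-jt_0}|_{N^c_x}\| \leq e^{-\eta j} \quad\text{for } 1 \leq j \leq n.
$$
Then $v$ has a periodic orbit.
\end{thm}

\begin{prop}\label{closing}
If the flow on $A$ has positive topological entropy, then $v$ has a periodic orbit.
\end{prop}

\begin{proof}
By the variational principle and Ruelle's inequality \cite{Ru}, some ergodic measure for $\phi_{t_0}|_A$ has a positive Lyapunov exponent. This must be the exponent along $N^c$. Let $y$ be a typical point, and let $\eta > 0$ be smaller than this exponent. The sequence
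$$
\log \|\psi_{nt_0}|_{N^c_y}\| - \eta n
$$
tends to infinity, so it exceeds all of its earlier terms for infinitely many $n$. By compactness, there are two such times $m < n$, with $n - m \geq n_0$, such that $\phi_{mt_0}(y)$ and $\phi_{nt_0}(y)$ are $\delta$-close. Apply Theorem~\ref{liao} to $x := \phi_{nt_0}(y)$.
\end{proof}

\end{document}
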